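\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{Condition}{Condition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}
\title{A pathwise proof of the transform formulas for affine Volterra processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bondi, Livieri and Pulido obtained an exponential--affine formula for stochastic Volterra equations with jumps, expressed its exponent through the past trajectory, and proved the required martingale property for the square root process. We give a short, self--contained proof of these results. In the square root case, one elementary lemma shows that the adjusted forward curve is the convolution of the kernel with a nonnegative measure. Hence the exponential local martingale is bounded by one, and no martingale criterion is needed. The same lemma yields global existence and comparison for the Riccati--Volterra equation.
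\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The Fourier--Laplace transform of an affine process is the exponential of an affine function of the state, with coefficients that solve a Riccati equation \cite{DFS}. In \cite{ALP,GK} this property was carried over to continuous solutions of stochastic Volterra equations. Bondi, Livieri and Pulido \cite{BLP} then treated the equation
\begin{equation}\label{SVE}
X_t=g_0(t)+\int_0^tK(t-s)\,\dd Z_s,\quad \Prob\otimes\dd t\text{--a.e.},
\end{equation}
where the semimartingale $Z$ may jump and has characteristics affine in $X$. A singular kernel turns each jump of $Z$ into a singularity of $X$, so the paths of $X$ need not be locally bounded. The purpose of this paper is to simplify the proofs of the main results of \cite{BLP}.\footnote{Statements of \cite{BLP} are numbered as in the arXiv version of March 2022. None of them is used in our proofs.}

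Let us describe these results. Given a horizon $T$ and a function $f$, one solves a Riccati--Volterra equation and builds from its solution $\psi$ a semimartingale $V$ with $V_T=(f^\top\ast X)(T)$. By \cite[Theorem 5]{BLP}, $e^V$ is a local martingale, and when it is a martingale
\begin{equation}\label{FL}
\E\left[\exp\left(\int_0^Tf(T-s)^\top X_s\,\dd s\right)\bigg|\,\mathcal F_t\right]=e^{V_t},\quad t\in[0,T].
\end{equation}
By \cite[Theorem 7]{BLP}, $V_t$ is an explicit affine function of $Z_t$ and $(X_s)_{s\le t}$. Finally, \cite[Theorems 10 and 11]{BLP} show that, for the square root process with positive jumps, $\psi$ exists and $e^V$ is a martingale.

The last step is the hard one. In \cite{BLP} the formula in terms of the past is compared, term by term, with its analogue for $\re f$. The martingale property in the real case is then imported from \cite[Lemma 6.1]{AJ}, which rests on a Novikov--type criterion. The transform formula of \cite{AJ} for integrable kernels also goes through that lemma, and recent applications such as \cite{DG} use similar criteria. See \cite{CT} for an approach by Markovian lifts.

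Section \ref{sec:prelim} contains the only fact about stochastic convolutions that we need. It states that the resolvent of the first kind $L$ of $K$ inverts \eqref{SVE} path by path, also when $Z$ is stopped. Section \ref{sec:FLT} derives the local martingale property (Theorem \ref{thm:FL}), by the same argument as in \cite{ALP,BLP}. In Section \ref{sec:past} the formula in terms of the past (Theorem \ref{thm:past}) is reduced to an integration by parts and ordinary Fubini.

The main simplification is in Section \ref{sec:sqrt}. For the square root process we show that, for a.e.\ $t$,
\begin{equation}\label{key}
V_t=\int_0^tf(T-s)X_s\,\dd s+\int_{[t,T]}\psi(T-s)\,\Theta_t(\dd s),
\end{equation}
where $\Theta_t$ is a nonnegative measure that does not depend on $f$. As $\re f\le0$ and $\re\psi\le0$, we get $|e^V|\le1$, and \eqref{FL} follows (Theorem \ref{thm:mart}). The measure comes from a deterministic statement, Lemma \ref{lem:restart}. In \ref{app} the same lemma gives a maximum principle, which proves all we need about $\psi$ (Theorem \ref{thm:ric}). Thus \eqref{FL} is obtained without the formula in terms of the past, moment estimates, changes of measure or martingale criteria.

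The argument has several predecessors. Bounding the exponent from above by means of the monotonicity of $L$ is the strategy of \cite[Section 6]{ALP} for continuous processes. A bounded martingale also appears in \cite{KK} for pure--jump fields. Lemma \ref{lem:restart} is a version, for merely integrable paths, of the invariance of admissible input curves in \cite[Theorem 3.1]{AE}, and it is close to the nonnegativity preserving property of \cite{Alf}. Our kernels are the completely positive ones of \cite{CN}, and maximum principles for related operators are known in fractional calculus \cite{LY}. What we add is the representation \eqref{key} in the presence of jumps, and the derivation of both the martingale property and the Riccati theory from one lemma.

\medskip
\noindent\textbf{Notation:} Vectors are columns, $|\cdot|$ is the Euclidean or Frobenius norm, and $\C^d_-$ consists of the vectors whose entries have nonpositive real part. We write $\ast$ for the convolution of functions or measures on $\R_+$. In particular, $1\ast g$ is the primitive of a function $g$, and $(1\ast\Theta)(s)=\Theta([0,s])$ for a measure $\Theta$. The shift is $\Delta_hK=K(h+\cdot)$. A \emph{resolvent of the first kind} of a square kernel $K$ is a matrix--valued measure $L$ of locally bounded variation with $L\ast K=K\ast L=I$ a.e.

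\section{Preliminaries}\label{sec:prelim}

Let $g_0\in L^1_\loc(\R_+;\R^m)$, $K\in L^2_\loc(\R_+;\R^{m\times d})$ and $E\subset\R^m$. We consider a characteristic triplet $(b,a,\eta)$ such that, for $x\in E$,
\[
b(x)=b_0+\sum_{k=1}^mx_kb_k,\qquad a(x)=A_0+\sum_{k=1}^mx_kA_k,\qquad \eta(x,\dd\xi)=\nu_0(\dd\xi)+\sum_{k=1}^mx_k\nu_k(\dd\xi).
\]
Here $b_k\in\R^d$, $A_k\in\R^{d\times d}$, and the $\nu_k$ are signed measures on $\R^d\setminus\{0\}$ with $\int|\xi|^2|\nu_k|(\dd\xi)<\infty$. We work on a filtered probability space satisfying the usual conditions. The process $X$ is predictable, has locally integrable paths, lies in $E$ up to a $\Prob\otimes\dd t$--null set, and solves \eqref{SVE}. The semimartingale $Z$ starts at $0$ and has differential characteristics $(b(X),a(X),\eta(X,\dd\xi))$ for the truncation function $\xi\mapsto\xi$. Its jump measure is denoted by $\mu$.

The process $\widetilde Z=Z-\int_0^\cdot b(X_s)\,\dd s$ is a locally square--integrable martingale \cite[Chapter II]{JS}. Both $b(X)$ and the density of $\langle\widetilde Z\rangle$ are bounded by a multiple of $1+|X|$. On every path, $(|K|+|K|^2)\ast(1+|X|)$ is locally integrable, hence finite a.e. Therefore, for each $t\ge0$,
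\[
g_t(s)=g_0(s)+\int_0^{t\wedge s}K(s-r)\,\dd Z_r
\]
is defined for a.e.\ $s$. We take a version that is jointly measurable in $(\omega,s)$, see \cite{SY}. On $(t,\infty)$ this is the \emph{adjusted forward process}, while $g_t=X$ a.e.\ on $(0,t)$, almost surely.

We use the following case of the stochastic Fubini theorem \cite[Chapter IV, Theorem 65]{Pr}. Let $Y$ be a real semimartingale and $H$ a deterministic Borel function with $\sup_r\int_0^TH(s,r)^2\,\dd s<\infty$. Then, almost surely, $s\mapsto\int_0^tH(s,r)\,\dd Y_r$ is integrable on $(0,T)$, and its integral is $\int_0^t\big(\int_0^TH(s,r)\,\dd s\big)\dd Y_r$.

\begin{lemma}\label{lem:fub}
Fix $t\ge0$. The paths of $g_t$ are a.s.\ locally integrable. For $T>0$ and a bounded Borel function $q\colon[0,T]\to\C^m$,
\begin{equation}\label{fub}
\big(q^\top\ast(g_t-g_0)\big)(T)=\int_0^{t\wedge T}(q^\top\ast K)(T-r)\,\dd Z_r,\quad\Prob\text{--a.s.}
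\end{equation}
If $m=d$ and $K$ has a resolvent of the first kind $L$, then almost surely
\begin{equation}\label{inv}
L\ast(g_t-g_0)=Z_{\cdot\wedge t}\qquad\text{and}\qquad L\ast(X-g_0)=Z,\qquad\text{a.e.\ on }\R_+.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims are the stochastic Fubini theorem for the functions $q_i(T-s)K^{ij}(s-r)1_{\{r<s\}}$, which applies because $K\in L^2_\loc$. Taking for $q$ the constant basis vectors and integrating by parts, we get
\[
\big(1\ast(g_t-g_0)\big)(T)=\int_0^T(1\ast K)(T-r)\,\dd Z_{r\wedge t}=(K\ast Z_{\cdot\wedge t})(T).
\]
The outer terms are continuous in $T$, so almost surely they agree for all $T$. Convolution with $L$ gives $1\ast L\ast(g_t-g_0)=1\ast Z_{\cdot\wedge t}$, and differentiation gives the first identity in \eqref{inv}. The second follows by restricting the first to $(0,t)$, for $t\in\mathbb N$.
\end{proof}

\begin{rem}
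The integrated form of \eqref{SVE} comes from \cite{ACLP}, and the inversion by $L$ for continuous processes from \cite[Lemma 2.6]{ALP}. Integrating first means that $L$ only acts on a fixed path. This is why no associativity rule for stochastic convolutions, as developed in \cite[Section 2.1]{BLP}, is needed.
\end{rem}

\section{The conditional Fourier--Laplace transform}\label{sec:FLT}

For $u\in\C^d_-$ and $k=0,\dots,m$, set
\[
\Lambda_k(u)=u^\top b_k+\frac12u^\top A_ku+\int_{\R^d}\big(e^{u^\top\xi}-1-u^\top\xi\big)\nu_k(\dd\xi).
\]
As in \cite{BLP}, this presupposes that the integrals converge absolutely on $\C^d_-$, which is automatic for measures carried by $\R^d_+$. The $\Lambda_k$ are then continuous, and the integrands have an integrable bound locally uniformly in $u$. Indeed, by convexity, $e^{v^\top\xi}$ is dominated for $v$ in a box of $\R^d_-$ by the sum of its values at the vertices. Given $f\in C(\R_+;\C^m)$, let $F(t,u)=f(t)+(\Lambda_1(u),\dots,\Lambda_m(u))^\top$.

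\begin{hyp}\label{hyp}
The Riccati--Volterra equation
\begin{equation}\label{ric}
\psi^\top=\Psi^\top\ast K,\qquad\text{where }\Psi(t)=F(t,\psi(t)),
\end{equation}
has a solution $\psi\in C(\R_+;\C^d_-)$.
\end{hyp}

Fix $T>0$, put $\phi=1\ast\Lambda_0(\psi)$, and define on $[0,T]$ the c\`adl\`ag semimartingale
\begin{equation}\label{V}
V_t=\phi(T)+(\Psi^\top\ast g_0)(T)+\int_0^t\psi(T-s)^\top\dd Z_s-\int_0^t\Big(\Lambda_0(\psi(T-s))+\sum_{k=1}^mX_{k,s}\Lambda_k(\psi(T-s))\Big)\dd s.
\end{equation}
This is the process denoted by $V^T$ in \cite{BLP}.

\begin{theorem}\label{thm:FL}
Under Hypothesis \ref{hyp}, for every $t\in[0,T]$,
\begin{equation}\label{fwd}
V_t=\phi(T-t)+\int_0^tf(T-s)^\top X_s\,\dd s+\int_t^T\Psi(T-s)^\top g_t(s)\,\dd s,\quad\Prob\text{--a.s.}
\end{equation}
Moreover, $e^V$ is a local martingale. If it is a martingale, then \eqref{FL} holds.
\end{theorem}
\begin{proof}
By \eqref{fub} with $q=\Psi$ and by \eqref{ric}, the second and third terms in \eqref{V} add up to
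\[
(\Psi^\top\ast g_t)(T)=\int_0^t\Psi(T-s)^\top X_s\,\dd s+\int_t^T\Psi(T-s)^\top g_t(s)\,\dd s.
\]
The last integral in \eqref{V} equals $\phi(T)-\phi(T-t)+\int_0^t(\Psi-f)(T-s)^\top X_s\,\dd s$. This proves \eqref{fwd}. Next, It\^o's formula applied to \eqref{V} gives
\[
\dd e^{V_t}=e^{V_{t-}}\left[\psi(T-t)^\top\dd\widetilde Z_t+\int_{\R^d}\big(e^{\psi(T-t)^\top\xi}-1-\psi(T-t)^\top\xi\big)\big(\mu(\dd t,\dd\xi)-\eta(X_t,\dd\xi)\,\dd t\big)\right].
\]
The modulus of the last integrand has $\eta(X_t,\cdot)$--integral at most a constant times $1+|X_t|$, and $e^{V_-}$ is locally bounded. So $e^V$ is a local martingale. The final claim holds because $V_T=(f^\top\ast X)(T)$ by \eqref{fwd}.
\end{proof}

\section{The exponent as an affine function of the past}\label{sec:past}

In this section $m=d$. The next result is \cite[Theorem 7]{BLP}, without the assumption that $L$ has no atoms in $(0,\infty)$. It is not used in Section \ref{sec:sqrt}.

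\begin{theorem}\label{thm:past}
Assume Hypothesis \ref{hyp}. Suppose that $K$ is continuously differentiable on $(0,\infty)$ and has a resolvent of the first kind $L$ such that
\begin{equation}\label{TV}
\sup_{h\in(0,S]}\|\Delta_hK\ast L\|_{\mathrm{TV}([0,S])}<\infty,\quad S>0.
\end{equation}
Put $k_u=(\Delta_uK)'\ast L$ for $u>0$. Then, for every $h>0$, the formula $\pi_h(r)^\top=\int_0^h\Psi(h-u)^\top k_u(r)\,\dd u$ is meaningful for a.e.\ $r$ and defines $\pi_h\in L^1_\loc(\R_+;\C^d)$. Almost surely, for a.e.\ $t\in(0,T)$,
\begin{multline}\label{past}
V_t=\phi(T-t)+\int_0^tf(T-s)^\top X_s\,\dd s+\int_0^{T-t}\Psi(s)^\top g_0(T-s)\,\dd s\\
+\psi(T-t)^\top Z_t+\big(\pi_{T-t}^\top\ast(X-g_0)\big)(t).
\end{multline}
\end{theorem}
\begin{proof}
Convolving $\Delta_uK=K(u)+1\ast(\Delta_uK)'$ with $L$ gives $\Delta_uK\ast L=K(u)L([0,\cdot])+1\ast k_u$. Hence
\[
\|k_u\|_{L^1(0,S)}\le\|\Delta_uK\ast L\|_{\mathrm{TV}([0,S])}+|K(u)|\,|L|([0,S]),
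\]
and by \eqref{TV} the map $(u,r)\mapsto k_u(r)$ is integrable on $(0,S)^2$ for every $S$. This proves the claim about $\pi_h$. With $Y=X-g_0$, it also shows that on every path
\begin{equation}\label{abs}
\int_0^T(|k_u|\ast|Y|)(t)\,\dd u<\infty\quad\text{for a.e.\ }t\in(0,T),
\end{equation}
since the integral of the left side over $t$ is at most $\|Y\|_{L^1(0,T)}\int_0^T\|k_u\|_{L^1(0,T)}\dd u$.

Fix $t<T$. Integration by parts and \eqref{inv} give, almost surely for a.e.\ $u>0$,
\[
(g_t-g_0)(t+u)=K(u)Z_t+\big((\Delta_uK)'\ast Z\big)(t)=K(u)Z_t+(k_u\ast Y)(t).
\]
The last step is ordinary Fubini, as $(\Delta_uK)'$ is bounded on $[0,t]$. Multiply by $\Psi(T-t-u)^\top$ and integrate over $u\in(0,T-t)$. By \eqref{ric}, the first term on the right becomes $\psi(T-t)^\top Z_t$. The second becomes $(\pi_{T-t}^\top\ast Y)(t)$ whenever the integral in \eqref{abs} is finite. Together with \eqref{fwd}, this gives \eqref{past} almost surely, for a.e.\ $t$. Both sides of \eqref{past} are jointly measurable, so the two quantifiers can be exchanged.
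\end{proof}

\begin{rem}
The integration by parts is that of \cite[Lemma 6]{BLP}. Because \eqref{inv} is pathwise and holds for any resolvent, it can be substituted directly.
\end{rem}

\section{The scalar Volterra square root process with jumps}\label{sec:sqrt}

We now take $m=d=1$, $E=\R_+$ and
\[
b(x)=bx,\qquad a(x)=cx,\qquad\eta(x,\dd\xi)=x\,\nu(\dd\xi),
\]
where $b\in\R$, $c\ge0$, and $\nu$ is a nonnegative measure on $\R_+$ with $\int\xi^2\nu(\dd\xi)<\infty$. Then $\phi=0$ and
\begin{equation}\label{R}
F(t,u)=f(t)+bu+R(u),\qquad R(u)=\frac c2u^2+\int_{\R_+}\big(e^{u\xi}-1-u\xi\big)\nu(\dd\xi).
\end{equation}
We keep only the following part of \cite[Condition 1]{BLP}.

\begin{Condition}\label{cond}
The kernel $K$ is nonnegative and has a nonnegative resolvent of the first kind $L$. For each $t\ge0$, the map $s\mapsto L([s,s+t])$ is nonincreasing.
\end{Condition}

The case $t=0$ excludes atoms in $(0,\infty)$. So $s\mapsto L([0,s])$ is continuous and midpoint concave, hence concave, and
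\[
L(\dd s)=L(\{0\})\,\delta_0(\dd s)+\ell(s)\,\dd s,\qquad\text{with }\ell\ge0\text{ nonincreasing}.
\]
Also, $K\ast L=1$ forces $\int_0^\delta K(s)\,\dd s>0$ for every $\delta>0$.

We assume that the input curve has the form
\begin{equation}\label{input}
g_0=K\ast\gamma\quad\text{a.e., for a nonnegative, locally finite measure }\gamma\text{ on }\R_+.
\end{equation}
This covers both classes considered in \cite{BLP}. If $g_0$ is continuous and nondecreasing with $g_0(0)\ge0$, take $\gamma=L\ast(g_0(0)\delta_0+\dd g_0)$. If $g_0=x_0+K\ast\theta$ with $x_0\ge0$ and $\theta\ge0$ locally bounded, take $\gamma=x_0L+\theta(s)\,\dd s$. Our results apply to every nonnegative solution $X$ of \eqref{SVE}. For the existence of such solutions, which we do not use, see \cite[Theorem 2.13]{AJ}.

The next lemma is the core of the paper.

\begin{lemma}\label{lem:restart}
Assume Condition \ref{cond}. Let $0\le t<T$, and let $w\in L^1(0,T)$ be real--valued with $w\ge0$ a.e.\ on $(0,t)$. Suppose that $L\ast w=\Gamma$ a.e.\ on $(t,T)$, where $\Gamma\colon[t,T]\to\R$ is nondecreasing and $\Gamma(t)\ge(\ell\ast w)(t)$. Then there is a finite nonnegative measure $\Theta$ on $[t,T]$ such that $w=K\ast\Theta$ a.e.\ on $(t,T)$. In particular, $w\ge0$ a.e.\ on $(t,T)$.
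\end{lemma}
\begin{proof}
Let $v=w1_{(t,T)}$. For a.e.\ $s\in(t,T)$,
\[
(L\ast v)(s)=\Gamma(s)-\int_0^t\ell(s-r)w(r)\,\dd r.
\]
The right side is nonnegative at $s=t$. It is nondecreasing on $[t,T]$, because $\ell$ is nonincreasing and $w\ge0$ on $(0,t)$. So it agrees a.e.\ with the distribution function of a finite nonnegative measure $\Theta$ on $[t,T]$. Thus $L\ast v=1\ast\Theta$ a.e.\ on $(0,T)$. Convolving with $K$ gives $1\ast v=1\ast K\ast\Theta$, and we differentiate.
\end{proof}

From now on $f\in C(\R_+;\C_-)$. As in \cite{BLP}, a bar marks the objects obtained by replacing $f$ with $\re f$; it does not denote conjugation. The following theorem contains \cite[Theorem 10]{BLP}.

\begin{theorem}\label{thm:ric}
Assume Condition \ref{cond}.
\begin{enumerate}
\item[(i)] Equation \eqref{ric} has a unique solution $\psi\in C(\R_+;\C_-)$. The solution $\overline\psi$ associated with $\re f$ is real--valued.
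\item[(ii)] We have $\re\psi\le\overline\psi\le0$ on $\R_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is a deterministic consequence of Lemma \ref{lem:restart}; see \ref{app}.
\end{proof}

\begin{theorem}\label{thm:mart}
Assume Condition \ref{cond} and \eqref{input}. Then, almost surely,
\begin{equation}\label{bound}
\big|e^{V_t}\big|\le e^{\overline V_t}\le1,\quad t\in[0,T].
\end{equation}
Consequently, $e^V$ is a martingale and \eqref{FL} holds.
\end{theorem}
\begin{proof}
Let $G=1\ast\gamma$. This function is nondecreasing, and $L\ast g_0=G$ a.e. By \eqref{inv} and the nonnegativity of $X$, for a.e.\ $t\in(0,T)$ we have
\[
G(t)+Z_t=(L\ast X)(t)\ge(\ell\ast X)(t),\quad\Prob\text{--a.s.}
\]
Fix such a $t$. Almost surely, $g_t=X\ge0$ a.e.\ on $(0,t)$, and $L\ast g_t=G+Z_t$ a.e.\ on $(t,T)$ by \eqref{inv}. Lemma \ref{lem:restart} therefore applies path by path, with $w=g_t$ and $\Gamma(s)=G(s)+Z_t$. It gives a finite measure $\Theta_t\ge0$, which does not depend on $f$, such that $g_t=K\ast\Theta_t$ a.e.\ on $(t,T)$. By \eqref{ric},
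\[
\int_t^T\Psi(T-s)g_t(s)\,\dd s=(\Psi\ast K\ast\Theta_t)(T)=(\psi\ast\Theta_t)(T).
\]
Inserting this in \eqref{fwd} proves \eqref{key}. The same formula, with the same $\Theta_t$, holds for $\overline V_t$, $\re f$ and $\overline\psi$. Theorem \ref{thm:ric}(ii) now gives $\re V_t\le\overline V_t\le0$ almost surely.

These inequalities also hold at $t=T$, where $\re V_T=\overline V_T=((\re f)\ast X)(T)$. By right--continuity they hold almost surely on all of $[0,T]$, which is \eqref{bound}. A bounded local martingale is a martingale, so Theorem \ref{thm:FL} gives \eqref{FL}.
\end{proof}

\begin{rem}
Theorem 11 of \cite{BLP} asserts the martingale property and the bound $|e^V|\le Ce^{\overline V}$ for some constant $C$, assuming in addition the hypotheses of Theorem \ref{thm:past}. Here $C=1$, and neither \eqref{TV} nor the differentiability of $K$ is required.
\end{rem}

\appendix
\section{The scalar Riccati--Volterra equation}\label{app}

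We assume Condition \ref{cond}, fix $T>0$ and set $\lambda=|b|+1$. For the norm $\sup_{t\le T}e^{-\kappa t}|y(t)|$ on $C([0,T];\C)$, convolution with $K$ has operator norm at most $\int_0^Te^{-\kappa s}K(s)\,\dd s$, which tends to $0$ as $\kappa\to\infty$. By the contraction principle, an equation $y=y_0+K\ast\Phi(\cdot,y)$ has exactly one continuous solution on $[0,T]$ whenever $y_0$ and $\Phi$ are continuous and $\Phi$ is uniformly Lipschitz in $y$. Let $U$ be the solution of
\[
U=1+\lambda K\ast U.
\]
Picard iteration from the constant $1$ shows that $U\ge1$.

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $q\in C([0,T];\R)$ and $y=K\ast q$. If the maximum of $y/U$ on $[0,T]$ is positive and is attained at $t$, then $q(t)\ge\lambda y(t)$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the maximum, and note that $t>0$ since $y(0)=0$. The function
\[
\varepsilon U-y=\varepsilon+K\ast p,\qquad p=\lambda\varepsilon U-q,
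\]
is nonnegative and vanishes at $t$. We have to show that $p(t)\le0$. Otherwise $p\ge\delta>0$ on some interval $[t_0,t]$ with $0<t_0<t$. Consider the continuous function $w=\varepsilon+K\ast(p-\delta1_{[t_0,t]})$. It is nonnegative on $[0,t_0]$, so $(L\ast w)(t_0)\ge(\ell\ast w)(t_0)$. Moreover,
\[
L\ast w=\varepsilon L([0,\cdot])+1\ast(p-\delta1_{[t_0,t]})
\]
is nondecreasing on $[t_0,t]$. Lemma \ref{lem:restart} and continuity give $w(t)\ge0$. But $w(t)=-\delta\int_0^{t-t_0}K(s)\,\dd s<0$, a contradiction.
\end{proof}

We also need two properties of the function $R$ in \eqref{R}. For $u,v\in\C_-$,
\begin{equation}\label{Rprop}
\re R(u)\le R(\re u),\qquad R(u)-R(v)=\beta\,(u-v)\ \text{ for some }\beta=\beta(u,v)\in\C_-.
\end{equation}
The first follows from $\re(u^2)\le(\re u)^2$ and $\re e^{u\xi}\le e^{\xi\re u}$. For the second, let $\beta$ be the average over the segment $[v,u]$ of
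\[
R'(z)=cz+\int_{\R_+}\xi\big(e^{z\xi}-1\big)\nu(\dd\xi),
\]
which lies in $\C_-$ when $z$ does. Since $|R'(z)|\le\big(c+\int\xi^2\nu(\dd\xi)\big)|z|$, the function $R$ is Lipschitz on bounded subsets of $\C_-$.

\subsection{Global existence: proof of Theorem \ref{thm:ric}(i)}

Write $\|\cdot\|$ for the supremum norm on $[0,T]$, and take $\rho\ge\|f\|\,\|U\|$. Let $P$ be the nearest--point projection of $\C$ onto the half--disc $\{u\in\C_-:|u|\le\rho\}$. It is $1$--Lipschitz, it maps the right half--plane into the imaginary axis, and it acts radially on $\C_-$. The equation
\[
\psi=K\ast q,\qquad q=F(\cdot,P\psi),
\]
has a unique continuous solution on $[0,T]$. We show that $P\psi=\psi$.

First, $\re\psi\le0$. Indeed, at any $t$ with $\re\psi(t)>0$ the number $P\psi(t)$ is purely imaginary, so $\re q(t)\le\re f(t)+R(0)\le0$ by \eqref{Rprop}. By Lemma \ref{lem:max}, $(\re\psi)/U$ cannot have a positive maximum.

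Second, $|\psi|\le\rho$. We may assume $\psi\not\equiv0$. Let $t$ maximize $|\psi|/U$, and write $\psi(t)=e^{i\alpha}|\psi(t)|$. Then $\re(e^{-i\alpha}\psi)/U$ also has a positive maximum at $t$. We have $P\psi(t)=\sigma\psi(t)$ with $\sigma\in[0,1]$, so \eqref{Rprop} with $v=0$ gives $q(t)=f(t)+(b+\beta)\sigma\psi(t)$ with $\beta\in\C_-$. By Lemma \ref{lem:max},
\[
\lambda|\psi(t)|\le\re\big(e^{-i\alpha}q(t)\big)\le\|f\|+|b|\,|\psi(t)|.
\]
Thus $|\psi(t)|\le\|f\|$. Since $U(t)\ge1$, the choice of $t$ gives $|\psi|\le\|f\|\,U\le\rho$ on $[0,T]$.

Hence $\psi$ solves \eqref{ric} on $[0,T]$. Any two continuous $\C_-$--valued solutions solve the same projected equation once $\rho$ is large, so they coincide. The solutions for different $T$ therefore define a unique global one. If $f$ is real, the complex conjugate of $\psi$ is also a solution, so $\psi$ is real. \qed

\subsection{Comparison: proof of Theorem \ref{thm:ric}(ii)}

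We know from (i) that $\overline\psi\le0$. The difference $y=\re\psi-\overline\psi$ equals $K\ast q$, where by \eqref{Rprop}
\[
q=by+\re R(\psi)-R(\overline\psi)\le by+R(\re\psi)-R(\overline\psi)=(b+\beta)y
\]
for a real function $\beta\le0$. So $q<\lambda y$ wherever $y>0$. By Lemma \ref{lem:max}, $y\le0$ on $[0,T]$, and $T$ is arbitrary. \qed

\end{document}
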